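# A Short Proof of Nakano Positivity for Fields of Bergman Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Upadrashta's theorem on the Nakano positivity of the field of Bergman spaces of a pseudoconvex family of domains. Positivity comes from Pythagoras' theorem and a single application of Hörmander's estimate on the total space. The hypothesis on Stein neighborhoods of the fibers is not needed.

## 1. Introduction

This article concerns the curvature of the Bergman spaces of a moving pseudoconvex domain. Let $\tilde\pi:\tilde X\to B$ be a holomorphic submersion from a Stein manifold of dimension $n+m$ to a complex manifold of dimension $m$. Let $(E,h)$ be a holomorphic line bundle on $\tilde X$ with a smooth hermitian metric. Consider a domain $X\subset\tilde X$ whose fibers $X_b=X\cap\tilde\pi^{-1}(b)$ form a smooth family of smoothly bounded pseudoconvex domains. The spaces
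$$\mathcal H_b=\Big\{f\in\Gamma\big(X_b,\mathcal O(K_{X_b}\otimes E)\big):\ \|f\|_b^2=i^{n^2}\int_{X_b}\langle f\wedge\bar f,h\rangle<\infty\Big\}$$
form a Hilbert field $\mathcal H\to B$, which may fail to be locally trivial. Building on [LS14] and [Var22], P. Upadrashta [Upa23] defines its curvature through a sesquilinear form $Q$. The conditions under which $Q$ comes from a densely defined operator are summarized by calling $\mathcal H$ an *iBLS field* (see Section 3.2). Our aim is the following theorem.

**Theorem 1.1.** *Suppose that the Neumann operator $\mathcal N_b^{(0,1)}$ on $(0,1)$-forms on $X_b$ is compact for each $b\in B$. Then $\mathcal H$ is an iBLS field. If, in addition, $X$ is pseudoconvex and $(E,h)$ has nonnegative curvature, then the curvature of $\mathcal H$ is Nakano nonnegative.*

This is [Upa23, Theorem 1.1] without the assumption that the fibers have Stein neighborhoods.

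For a product family the result is due to B. Berndtsson [Ber09]. X. Wang [Wan17] proved it for strictly pseudoconvex fibers, and X. Qin [Qin24] gave a version of that case for vector bundles. These proofs, like the one in [Upa23], first compute the curvature and then bound the second fundamental form by an $L^2$ estimate on a fiber. When the boundary moves, they require specially chosen lifts of vector fields. In [Upa23] the lifts are found by solving a $\bar\partial$-Neumann problem, and the curvature must be shown not to depend on them.

We use no curvature formula and no special lifts. Compactness serves only to turn $Q$ into a densely defined operator. The inequality itself holds without it.

**Theorem 1.2** (= Theorem 4.2)**.** *If $X$ is pseudoconvex and $(E,h)$ has nonnegative curvature, then $\sum_{j,k}Q_{j\bar k}(f_j,f_k)\ge0$ for all $f_1,\dots,f_m\in\mathcal H_b$ that are smooth up to the boundary.*

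To prove this, we put a narrow Gaussian weight on the base and project $F=\sum\bar t_jf_j$ onto the holomorphic sections over the total space. If $G$ is the projection, then $\|F\|^2=\|G\|^2+\|F-G\|^2$. Integration by parts evaluates $\|F\|$ and bounds $\|G\|$, and Hörmander's estimate bounds $\|F-G\|$. The leading terms cancel, and the next terms give the theorem.

The idea of recovering positivity from Hörmander's estimate goes back to Berndtsson [Ber98]. The closest earlier argument is that of Deng, Ning, Wang and Zhou [DNWZ23], who treat product families and proper families. The estimate on the total space, the concentrating weight and the test section linear in $\bar t$ are taken from their work. They conclude with the Bochner–Kodaira–Nakano identity on the direct image bundle. Our $\mathcal H$ need not be a bundle or have a Chern connection, and the direct bound on $\|G\|$ replaces that identity.

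### 1.1. Scope of results

We use the definition of curvature in [Upa23], with its full domain and with arbitrary horizontal lifts. No result of that paper is assumed. Apart from basic facts about Stein manifolds and the Neumann operator, we quote two classical theorems, stated below as Theorems 3.6 and 4.1. The first is applied to one fiber at a time, so uniform compactness in families, studied in [Upa26], plays no role.

### 1.2. Organization of the paper

Section 2 fixes notation and local coordinates. Section 3 recalls the definition of the curvature and verifies the iBLS conditions. Section 4 proves the two theorems above. Section 5, which is not needed for them, comments on the curvature formula and the fiberwise estimate of [Upa23].

## 2. The geometric setup

### 2.1. Notation

As in [Wan17] and [Upa23], the family is understood as follows. We have $X=\{\rho<0\}$ for a smooth function $\rho$ whose restriction $\rho_b$ to each fiber is a defining function of $X_b$, and $\overline X\to B$ is proper.

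All our statements concern one point $b\in B$ at a time. Take a coordinate ball $U$ centered at $b=0$, with coordinates $t_1,\dots,t_m$, and write
$$\partial_j=\partial/\partial t_j,\qquad \partial_{\bar j}=\partial/\partial\bar t_j,\qquad X_U=X\cap\tilde\pi^{-1}(U).$$
We shrink $U$ freely, and in particular assume that all data are smooth over $\overline U$.

A *horizontal lift* of $\partial_j$ is a smooth $(1,0)$-vector field $\xi_j$ on $\overline X$ over $U$ such that $d\tilde\pi(\xi_j)=\partial_j$ and $\xi_j\rho=0$ on $\partial X$. We fix arbitrary horizontal lifts $\xi_1,\dots,\xi_m$.

### 2.2. A product structure on the ambient manifold

**Lemma 2.1.** *Let $M$ be a relatively compact open neighborhood of $\overline X_0$ in $\tilde\pi^{-1}(0)$. For small $U$ there is an open holomorphic embedding $U\times M\to\tilde X$ over $U$ which is the identity on $\{0\}\times M$ and whose image contains $\overline X_t$ for all $t\in U$. On $U\times M$, the bundle $E$ is holomorphically isomorphic to the pullback of $E|_M$.*

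*Proof.* The manifold $\tilde\pi^{-1}(U)$ is Stein. By Cartan's Theorem B, it carries holomorphic vector fields $Z_j$ lifting $\partial_j$ and a holomorphic connection on $E$. Starting at $z\in M$, follow the flows of $Z_1,\dots,Z_m$ in turn, for the complex times $t_1,\dots,t_m$. For small $t$ this maps $M$ injectively into $\tilde\pi^{-1}(t)$, holomorphically in $(t,z)$, and so defines the embedding. Parallel transport along the same flows identifies the bundles. By properness, the image contains $\overline X_t$ for small $t$. ∎

From now on $X_U\subset U\times M$. Sections of $K_{X/B}\otimes E$ are thus $t$-dependent sections of the fixed bundle $V=K_M\otimes E|_M$. The domain $X_t\subset M$ and the metric $h$ still depend on $t$.

## 3. The Hilbert fields

### 3.1. Square integrable sections

Let $\mathcal L_t$ be the space of $L^2$ sections of $V$ on $X_t$, with inner product $(\cdot,\cdot)_t$. A *smooth section* of $\mathcal L$ is a section of $K_{X/B}\otimes E$ that is smooth up to $\partial X$.

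Choose local coordinates $z$ on $M$ and a holomorphic frame $e$ of $E|_M$, with $|e|_h^2=e^{-\phi(t,z)}$. Identify sections with their coefficients in the frame $dz\otimes e$. Write $\xi_j=\partial_j+v_j$, where $v_j=\sum_a v_j^a\,\partial/\partial z_a$, and put $\operatorname{div}v_j=\sum_a\partial v_j^a/\partial z_a$. The connection on $\mathcal L$ in [Upa23] is given by the twisted Lie derivatives $L^{1,0}_{\xi_j}$ and $L^{0,1}_{\bar\xi_j}$. In these coordinates it reads
$$\nabla_ju=\xi_ju+(\operatorname{div}v_j-\xi_j\phi)\,u,\qquad \nabla_{\bar j}u=\bar\xi_ju.\tag{3.1}$$
It is compatible with the metric:
$$\partial_j(u,u')_t=(\nabla_ju,u')_t+(u,\nabla_{\bar j}u')_t.\tag{3.2}$$
Indeed, the flows of the real and imaginary parts of $\xi_j$ carry fibers of $X$ onto fibers of $X$. Hence differentiating the fiber integral amounts to applying $\xi_j+\operatorname{div}v_j$ to its density $u\overline{u'}e^{-\phi}$. By conjugation, (3.2) also holds with $j$ and $\bar j$ exchanged.

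### 3.2. Bergman spaces and their curvature

Let $P:\mathcal L_0\to\mathcal H_0$ be the Bergman projection and $P^\perp=\mathrm{Id}-P$. Let $\mathcal A\subset\mathcal H_0$ be the subspace of sections smooth on $\overline X_0$.

The *tuning* $\Sigma_0$ of [Upa23, §4.2] consists of the germs $u$ of smooth sections such that $u(0)$ and all $\nabla_{\bar j}u(0)$ are holomorphic and all $L^{1,0}_{\xi_j}\bar\partial u$ restrict to zero on $X_0$. In coordinates, these three conditions say that the functions $\partial u/\partial\bar z_a$, their first derivatives in $\bar t$, and their first derivatives in $t$ vanish on $X_0$. For $u,u'\in\Sigma_0$ put
$$Q_{j\bar k}(u,u')=\big([\nabla_j,\nabla_{\bar k}]u,u'\big)_0-\big(P^\perp\nabla_ju,P^\perp\nabla_ku'\big)_0.\tag{3.3}$$
With this tuning, $\mathcal H$ is an *iBLS field* when the following conditions hold at every point of $B$.

- **(I)** If $u\in\Sigma_0$ and $u(0)=0$, then $\nabla_ju(0)\in\mathcal H_0$.
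- **(II)** The values $u(0)$, $u\in\Sigma_0$, are dense in $\mathcal H_0$.
- **(III)** For each $u\in\Sigma_0$ there is a constant $C$ with $|Q_{j\bar k}(u,u')|\le C\|u'\|_0$ for all $u'\in\Sigma_0$.

The other requirements in [Upa23, §2.1] are automatic, because $P^\perp\nabla_{\bar j}u(0)=0$ for $u\in\Sigma_0$. The curvature operators of an iBLS field are defined by $(\Theta^{\mathcal H}_{j\bar k}u(0),u'(0))_0=Q_{j\bar k}(u,u')$. The curvature is *Nakano nonnegative* if $\sum(\Theta^{\mathcal H}_{j\bar k}f_j,f_k)_0\ge0$ for all $f_1,\dots,f_m$ in their domain.

**Lemma 3.4.** *Condition* (I) *holds, and $Q_{j\bar k}(u,u')$ depends only on $u(0)$ and $u'(0)$. The values of $\Sigma_0$ are exactly the elements of $\mathcal A$. More precisely, extend $f\in\mathcal A$ to a smooth compactly supported section of $V$ on $M$, and regard it as independent of $t$. Then $f\in\Sigma_0$ and*
$$\bar\partial f=O(|t|^4)\quad\text{uniformly on }X_U.\tag{3.5}$$

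*Proof.* If $u\in\Sigma_0$ and $u(0)=0$, then (3.1) gives $\nabla_ju(0)=\partial_ju(0)$, which is holomorphic. This proves (I), and shows that the second term of (3.3) depends only on the values at $0$. For the first term, expand $[\partial_j,\partial_{\bar k}](u,u')_t=0$ by (3.2), as in [LS14]. This gives
$$([\nabla_j,\nabla_{\bar k}]u,u')_0=(u,[\nabla_k,\nabla_{\bar j}]u')_0,$$
which vanishes if $u(0)=0$ or $u'(0)=0$.

The values of $\Sigma_0$ lie in $\mathcal A$ by definition. Conversely, for $f$ as in the statement, $\bar\partial f$ is a smooth form on $M$ that vanishes on $\{\rho_0\le0\}$. Hence $f\in\Sigma_0$, and Taylor's formula gives $|\bar\partial f|\le C\max(\rho_0,0)^4$. On $X_t$ we have $\rho_0\le\rho_0-\rho_t\le C|t|$, and (3.5) follows. ∎

We may therefore regard $Q_{j\bar k}$ as a form on $\mathcal A$ and compute it with extensions independent of $t$.

### 3.3. The iBLS structure

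We use the following regularity theorem.

**Theorem 3.6** (Kohn–Nirenberg [KN65])**.** *Let $\Omega$ be a relatively compact, smoothly bounded pseudoconvex domain in a Stein manifold with a hermitian metric. Let $V$ be a hermitian holomorphic line bundle near $\overline\Omega$. If the Neumann operator $N_V$ on $V$-valued $(0,1)$-forms on $\Omega$ is compact, then it preserves smoothness up to the boundary.*

**Proposition 3.7.** *If $\mathcal N_0^{(0,1)}$ is compact, then* (II) *and* (III) *hold.*

*Proof.* A Neumann operator is compact exactly when $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$, with the graph norm, embeds compactly in $L^2$. This property passes from scalar forms to $V$-valued forms by a finite partition of unity on $\overline X_0$. Indeed, in a local holomorphic frame the domains are the same, and the operators differ by bounded terms of order zero. By Theorem 3.6 and Kohn's formula $P=\mathrm{Id}-\bar\partial^*N_V\bar\partial$, the projection $P$ preserves smoothness up to the boundary.

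Sections smooth on $\overline X_0$ are dense in $\mathcal L_0$. Their projections lie in $\mathcal A$ and are dense in $\mathcal H_0$. This proves (II).

For (III), fix $f\in\mathcal A$. The section $p=P^\perp\nabla_jf$ is smooth on $\overline X_0$, and it suffices to bound $(p,\nabla_kg)_0$ by a multiple of $\|g\|_0$ for $g\in\mathcal A$. We use a standard device (compare [Bel81]). Since $\bar\partial\rho_0\ne0$ on $\partial X_0$, there is a smooth $(0,1)$-vector field $\zeta$ on $\overline X_0$ with $\zeta\rho_0=v_k\rho_0$ on $\partial X_0$. On sections independent of $t$, the operator $T=\nabla_k-\zeta$ is a first order differential operator on $\overline X_0$. Its principal part $v_k-\zeta$ is tangent to $\partial X_0$, so integrating by parts produces no boundary term. As $\zeta g=0$,
$$|(p,\nabla_kg)_0|=|(p,Tg)_0|=|(T^*p,g)_0|\le\|T^*p\|_0\,\|g\|_0,$$
where $T^*$ is the formal adjoint. ∎

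## 4. Positivity of the curvature

We need the $L^2$ estimate in the following form.

**Theorem 4.1** (Hörmander [Hör65], Demailly [Dem82])**.** *Let $Y$ be a Stein manifold of dimension $N$, let $(E,h)\to Y$ be a hermitian holomorphic line bundle with nonnegative curvature, and let $\psi$ be a smooth strictly plurisubharmonic function on $Y$. Measure forms and volume by $h$ and $i\partial\bar\partial\psi$. If $\alpha$ is a $\bar\partial$-closed $E$-valued $(N,1)$-form with $\int_Y|\alpha|^2e^{-\psi}dV<\infty$, then $\bar\partial a=\alpha$ has a solution with*
$$\int_Y|a|^2e^{-\psi}dV\le\int_Y|\alpha|^2e^{-\psi}dV.$$

**Theorem 4.2.** *If $X$ is pseudoconvex and $(E,h)$ has nonnegative curvature, then $\sum_{j,k}Q_{j\bar k}(f_j,f_k)\ge0$ for all $f_1,\dots,f_m\in\mathcal A$.*

*Proof.* Extend each $f_j$ as in Lemma 3.4. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $0$, and put
$$u_j=\chi(t)f_j,\qquad w=\sum_j\nabla_ju_j,\qquad A(t)=\sum_{j,k}\partial_j\partial_{\bar k}(u_j,u_k)_t.$$
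Each $u_j$ is holomorphic near every point of $\{0\}\times X_0$. Applying (3.2) twice therefore gives
$$A(0)=\|w\|_0^2+\sum_{j,k}(\nabla_{\bar k}\nabla_ju_j,u_k)_0=\|w\|_0^2-\sum_{j,k}([\nabla_j,\nabla_{\bar k}]u_j,u_k)_0.$$
By (3.3), $\sum Q_{j\bar k}(f_j,f_k)=\|Pw\|_0^2-A(0)$. So we must prove
$$A(0)\le\|Pw\|_0^2.\tag{4.3}$$

For small $s>0$ let $\gamma(t)=(\pi s)^{-m}e^{-|t|^2/s}$. For sections over $X_U$ put
$$(u,u')_\gamma=\int_U(u,u')_t\,\gamma\,d\lambda,$$
where $\lambda$ is Lebesgue measure. Let
$$F=\sum_j\bar t_ju_j,$$
and let $G$ be the orthogonal projection of $F$, for this inner product, onto the square integrable holomorphic sections on $X_U$. We treat the three terms of $\|F\|_\gamma^2=\|G\|_\gamma^2+\|F-G\|_\gamma^2$ in turn.

*Step 1: the norm of $F$.* We have $\bar t_jt_k\gamma=s\delta_{jk}\gamma+s^2\partial_j\partial_{\bar k}\gamma$. Integrating by parts in $t$ gives
$$\|F\|_\gamma^2=s\sum_j\|u_j\|_\gamma^2+s^2\int_UA\,\gamma\,d\lambda.\tag{4.4}$$

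*Step 2: the norm of $F-G$.* The open set $X_U$ is locally pseudoconvex in a Stein manifold, so it is Stein [DG60]. Wedging with $dt_1\wedge\dots\wedge dt_m$ identifies our sections with $E$-valued $(n+m,0)$-forms. Choose a smooth strictly plurisubharmonic function $\eta$ near $\overline M$ with $0\le\eta\le1$ on $M$. Apply Theorem 4.1 on $X_U$ to $\alpha=\bar\partial F$ and $\psi=|t|^2/s+s^2\eta(z)$. For the resulting solution $a$, the section $F-a$ is holomorphic, so
$$\|F-G\|_\gamma^2\le\|a\|_\gamma^2\le e^{s^2}\Big(s\sum_j\|\partial_{\bar j}F\|_\gamma^2+s^{-2}\|\bar\partial_zF\|_\gamma^2\Big).$$
Here $\bar\partial_zF$ is the fiber part of $\bar\partial F$, measured by $i\partial\bar\partial\eta$. By (3.5), $\partial_{\bar j}F=u_j+O(|t|^5)$ and $\bar\partial_zF=O(|t|^5)$. Since $\int|t|^{q}\gamma\,d\lambda=O(s^{q/2})$, we obtain
$$\|F-G\|_\gamma^2\le s\sum_j\|u_j\|_\gamma^2+O(s^3).\tag{4.5}$$

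*Step 3: the norm of $G$.* If $u$ is smooth with compact support in $X_U$, then (3.2) gives $\partial_j(u,G)_t=(\nabla_ju,G)_t$, because $G$ is holomorphic. Since $\bar t_j\gamma=-s\,\partial_j\gamma$, it follows that
$$(\bar t_ju,G)_\gamma=s\,(\nabla_ju,G)_\gamma.$$
This identity also holds for $u=u_j$. To see this, take a smooth function $\theta$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and apply the identity to $\theta(\rho/\delta)u_j$. As $\xi_j$ is horizontal, $|\xi_j\rho|\le C|\rho|$. Hence $\xi_j\big(\theta(\rho/\delta)\big)$ is bounded uniformly in $\delta$ and tends to $0$ pointwise as $\delta\to0$, so dominated convergence applies. Summing over $j$, we get
$$\|G\|_\gamma^2=(F,G)_\gamma=s\,(w,G)_\gamma.$$

Now let $\beta$ be a smooth $E$-valued $(n-1,0)$-form with compact support in $X_U$. Let $D\beta$ be the restriction to the fibers of its $(1,0)$ Chern derivative. By Stokes' theorem, $(D\beta,G)_t=0$ for every $t$. We may thus replace $w$ by $w-D\beta$ above, and the Cauchy–Schwarz inequality gives
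$$\|G\|_\gamma^2\le s^2\,\|w-D\beta\|_\gamma^2.\tag{4.6}$$

*Conclusion.* Insert (4.4)–(4.6) into Pythagoras' identity, cancel $s\sum\|u_j\|_\gamma^2$, and divide by $s^2$:
$$\int_UA\,\gamma\,d\lambda\le\int_U\|w-D\beta\|_t^2\,\gamma\,d\lambda+O(s).$$
The functions $A(t)$ and $\|w-D\beta\|_t^2$ are continuous, compactly supported and independent of $s$. Letting $s\to0$ gives
$$A(0)\le\|w-D\beta\|_0^2.$$
The restriction of $\beta$ to $X_0$ is an arbitrary test form. An element of $\mathcal L_0$ orthogonal to every $D\beta|_{X_0}$ is therefore $\bar\partial$-closed as a distribution, and so holomorphic. Thus the forms $D\beta|_{X_0}$ are dense in $\mathcal H_0^\perp$, and the infimum of the right side over $\beta$ is $\|Pw\|_0^2$. This proves (4.3). ∎

### Proof of Theorem 1.1

Lemma 3.4 and Proposition 3.7, applied at each point of $B$, show that $\mathcal H$ is an iBLS field. Its curvature operators have domain $\mathcal A$ and satisfy $(\Theta^{\mathcal H}_{j\bar k}f,g)_0=Q_{j\bar k}(f,g)$. If $X$ is pseudoconvex and $(E,h)$ has nonnegative curvature, they are Nakano nonnegative by Theorem 4.2. ∎

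## 5. Remarks on the curvature formula

The formula of [Upa23, Theorem 1.2] was not used above, but it follows quickly from (3.1). For strictly pseudoconvex fibers, a coordinate version appears in [Qin24].

Fix a hermitian metric on $M$ with volume form $dV$. Write $i^{n^2}\langle f\wedge\bar g,h\rangle=\{f,g\}\,dV$, and define $dS$ on $\partial X_0$ by $d\rho_0\wedge dS=dV$. Put
$$\kappa_{j\bar k}=\sum_{a,c}\frac{\partial v_j^a}{\partial\bar z_c}\,\overline{\Big(\frac{\partial v_k^c}{\partial\bar z_a}\Big)}.$$
In [Upa23], the form $\kappa_{j\bar k}\{f,g\}\,dV$ is written as $-i^{n^2}\langle(\bar\partial\xi_j\lrcorner f)\wedge\overline{(\bar\partial\xi_k\lrcorner g)},h\rangle$.

**Proposition 5.1.** *For $f,g\in\mathcal A$,*
$$\begin{aligned}Q_{j\bar k}(f,g)={}&\int_{X_0}\big(\Theta^E(\xi_j,\bar\xi_k)+\kappa_{j\bar k}\big)\{f,g\}\,dV+\int_{\partial X_0}\partial\bar\partial\rho(\xi_j,\bar\xi_k)\{f,g\}\,dS\\&-(P^\perp\nabla_jf,P^\perp\nabla_kg)_0.\end{aligned}$$

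*Proof.* The field $[\xi_j,\bar\xi_k]$ is vertical, with $(1,0)$-part $Y=-\sum_a(\bar\xi_kv_j^a)\,\partial/\partial z_a$. For any smooth function $\psi$, the product rule gives
$$\bar\xi_k\xi_j\psi=\partial\bar\partial\psi(\xi_j,\bar\xi_k)-Y\psi,\qquad \bar\xi_k\operatorname{div}v_j=-\operatorname{div}Y-\kappa_{j\bar k}.$$
Taking $\psi=\phi$ and using (3.1), we find on $X_0$ that
$$[\nabla_j,\nabla_{\bar k}]f=e^{\phi}\operatorname{div}(e^{-\phi}fY)+\big(\Theta^E(\xi_j,\bar\xi_k)+\kappa_{j\bar k}\big)f.$$
Since $g$ is holomorphic, Stokes' theorem shows that the inner product of the first term with $g$ is $\int_{\partial X_0}(Y\rho)\{f,g\}\,dS$. Finally, $\bar\xi_k\xi_j\rho=0$ on $\partial X$, so $Y\rho=\partial\bar\partial\rho(\xi_j,\bar\xi_k)$ there. ∎

**Remark 5.2.** Under the hypotheses of Theorem 4.2, it follows that $\|P^\perp\sum_j\nabla_jf_j\|_0^2$ is at most the sum over $j,k$ of the two integrals in Proposition 5.1, taken with $f=f_j$ and $g=f_k$. The estimate stated in [Upa23, Theorem 1.6] has no boundary integral, and it would make $P^\perp\nabla_j$ a bounded operator. In that form it fails.

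Indeed, let $X$ be the product of a disc and the unit ball of $\mathbb C^2$, and let $E$ be trivial with $\phi=0$. Take the horizontal lift
$$\xi_1=\frac{\partial}{\partial t}+\bar z_2\frac{\partial}{\partial z_1}-\bar z_1\frac{\partial}{\partial z_2}.$$
For $f=z_1^N$ we get $\nabla_1f=N\bar z_2z_1^{N-1}$, which is orthogonal to $\mathcal H_0$. Since $\|z^\alpha\|_0^2$ is a constant multiple of $\alpha!/(|\alpha|+2)!$, we have $\|P^\perp\nabla_1f\|_0^2=N\|f\|_0^2$. This is why Proposition 3.7 proves (III) without appealing to boundedness of the second fundamental map.
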